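\documentstyle[12pt]{article}
\begin{document}

\title{\bf On sharp nonuniform conditions for the positivity of
determinants and for the multiple positivity of matrices.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the following statement.

{\bf Theorem.} {\it Let $M=(a_{i,j})$ be an $n\times n$ matrix with
positive entries. If $a_{i,j}a_{i+1,j+1}\geq a_{i,j+1}a_{i+1,j}$ for
$i\neq j$ and
$a_{i,i}a_{i+1,i+1}>4\cos^2\frac{\pi}{n+1}\,a_{i,i+1}a_{i+1,i}$ for all
$i$, then $\det M>0$.}

Katkova and Vishnyakova required the constant $4\cos^2\frac{\pi}{n+1}$
in all $(n-1)^2$ inequalities. We describe all arrays of constants
$c_{i,j}\geq1$ which force a positive determinant, and all arrays which
force multiple or total positivity. For large $n$ we also find all
admissible pairs consisting of a diagonal constant $c$ and an
off-diagonal constant $\gamma$: they are given by
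$c\geq4\cos^2\frac{\pi}{n+1}$ and $c\gamma^{n-2}\geq1$.
\end{abstract}

{\it 2020 Mathematics Subject Classification 15B48, 15A15, 15A45.}

\section{Introduction and statement of results.}

The starting point of this paper is the work \cite{kv}, where the sign
of a determinant is deduced from inequalities between adjacent entries.
As in \cite{tp}, $TP_k$ (respectively $STP_k$) is the class of matrices
whose minors of order at most $k$ are nonnegative (respectively
positive). For a matrix $M=(a_{i,j})$ with positive entries put
$$r_{i,j}=\frac{a_{i,j}a_{i+1,j+1}}{a_{i,j+1}a_{i+1,j}},
\qquad\mbox{and let}\qquad c_n=4\cos^2\frac{\pi}{n+1}.$$
Craven and Csordas \cite{cc} showed that all minors of $M$ are positive
if all $r_{i,j}\geq4.0795\ldots$. The best constant was conjectured by
Dimitrov and Pe\~na \cite{dp} and found independently by Katkova and
Vishnyakova.

{\bf Theorem A.} (\cite{kv}) {\it Let $M$ be an $n\times n$ matrix with
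positive entries. If all $r_{i,j}\geq c_n$, then $\det M\geq0$. If all
$r_{i,j}>c_n$, then $\det M>0$. Both assertions fail for every smaller
constant.}

We know of no later strengthening of Theorem A. Its constant cannot be
lowered in all positions at once, and we ask what is needed in each
position separately. For an array $C=(c_{i,j})$ of positive numbers,
$TP_2(C)$ will denote the class of matrices with positive entries and
$r_{i,j}\geq c_{i,j}$ for all $i,j$. The class $STP_2(C)$ is defined by
the strict inequalities.

For $x=(x_1,\ldots,x_{n-1})$ with $x_i\geq0$, let $J(x)$ be the
symmetric tridiagonal $n\times n$ matrix with unit diagonal and
superdiagonal $\sqrt{x_1},\ldots,\sqrt{x_{n-1}}$. We call $x$ a {\it
chain sequence} if $J(x)$ is positive semidefinite. This is the matrix
form of the notion of Wall and Wetzel \cite{ww}. The constant sequence
$x_i=1/c$ is a chain sequence exactly when $c\geq c_n$.

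Our main result compares a matrix with its tridiagonal part. Zero
entries are allowed. Moduli of matrices and inequalities between
matrices are understood entrywise.

{\bf Theorem 1.} {\it Let $M=(a_{i,j})$ be an $n\times n$ matrix with
nonnegative entries and positive diagonal such that
\begin{equation}\label{hyp}
\begin{array}{ll}
a_{i,j+1}a_{j,j}\leq a_{i,j}a_{j,j+1}&(i<j<n),\\
a_{i,j-1}a_{j,j}\leq a_{i,j}a_{j,j-1}&(1<j<i).
\end{array}
\end{equation}
Let $T$ be obtained from $M$ by replacing the entries with $|i-j|\geq2$
by zeros, and put $x_i=a_{i,i+1}a_{i+1,i}/(a_{i,i}a_{i+1,i+1})$.\\
(i) If $x$ is a chain sequence, then $\det M\geq\det T\geq0$.\\
(ii) If $J(x)$ is positive definite, then $\det M>0$ and
$|M^{-1}|\leq|T^{-1}|$.}

For positive entries, (\ref{hyp}) says that
$\prod_{k=i}^{j-1}r_{k,j}\geq1$ and $\prod_{k=j}^{i-1}r_{k,j-1}\geq1$.
It therefore holds if $r_{i,j}\geq1$ for $i\neq j$. So Theorem 1
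contains the theorem of the abstract, and the constant $c_n$ of Theorem
A is needed in only $n-1$ positions. The next statement shows that the
chain condition is exact.

{\bf Theorem 2.} {\it Let $C$ be an $(n-1)\times(n-1)$ array of positive
numbers with $c_{i,j}\geq1$ for $i\neq j$, and put
$x=(1/c_{1,1},\ldots,1/c_{n-1,n-1})$. The following are equivalent:\\
(i) $\det M\geq0$ for all $M\in TP_2(C)$;\\
(ii) $\det M>0$ for all $M\in STP_2(C)$;\\
(iii) $x$ is a chain sequence.\\
If they hold, then}
$$\inf_{M\in TP_2(C)}\frac{\det M}{a_{1,1}\cdots a_{n,n}}=\det J(x).$$

For example, in every dimension the diagonal constants may alternate
between $9/4$ and $9$, with all other constants equal to $1$. For
multiple positivity no restriction on $C$ is needed.

{\bf Theorem 3.} {\it Let $C$ be a rectangular array of positive numbers
and $k\geq2$. Each of the inclusions $TP_2(C)\subset TP_k$ and
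$STP_2(C)\subset STP_k$ holds if and only if every string
$$(1/c_{i,j},\ 1/c_{i+1,j+1},\ \ldots,\ 1/c_{i+l-1,j+l-1}),
\qquad 1\leq l\leq k-1,$$
is a chain sequence.}

It remains to ask what happens to the determinant when the off-diagonal
constants are smaller than $1$. A {\it pattern} is a symmetric $0$--$1$
matrix $B=(b_{i,j})$ with unit diagonal such that $b_{i,j}=1$ and
$i\leq i'\leq j'\leq j$ imply $b_{i',j'}=1$. For a symmetric array $C$,
let $K=K(C)$ be the symmetric matrix with
\begin{equation}\label{K}
K_{i,j}=\prod_{i\leq k<j}c_{k,k}^{-1/2}\prod_{i\leq k<l<j}c_{k,l}^{-1},
\qquad i\leq j.
\end{equation}
We call $C$ {\it admissible} if $\det M>0$ for every $M$ with positive
entries such that $r_{i,i}>c_{i,i}$ for all $i$ and $r_{i,j}\geq c_{i,j}$
for $i\neq j$. The matrix $M$ need not be symmetric. The entrywise
product is denoted by $\circ$.

{\bf Theorem 4.} {\it A symmetric array $C$ of positive numbers is
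admissible if and only if $B\circ K(C)$ is positive semidefinite for each
of the finitely many patterns $B$.}

For arrays with two values we obtain an explicit answer.

{\bf Theorem 5.} {\it Let $n\geq3$, $c_{i,i}=c>0$ and $c_{i,j}=\gamma>0$
for $i\neq j$. If $C$ is admissible, then
\begin{equation}\label{reg}
c\geq4\cos^2\frac{\pi}{n+1}\qquad\mbox{and}\qquad c\gamma^{n-2}\geq1.
\end{equation}
Conversely, (\ref{reg}) implies that $C$ is admissible in each of the
following cases:\\
(i) $n\geq n_0$, where $n_0$ is an absolute constant;\\
(ii) $c\geq8^{(n-2)/(n-1)}$;\\
(iii) $n\leq4$.}

Thus for large $n$ the off-diagonal constant in Theorem A can be lowered
from $c_n$ to $c_n^{-1/(n-2)}<1$, and then neither constant can be
lowered further. A pair $(c,\gamma)$ is admissible in all dimensions if
and only if $c\geq4$ and $\gamma\geq1$.

We give two applications. In \cite{kv} the Toeplitz minors of order $n$
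of a sequence are shown to be nonnegative when
$a_l^2\geq c_na_{l-1}a_{l+1}$ for all $l$. For a minor with consecutive
rows and columns, one index is enough.

{\bf Corollary of Theorem 1.} {\it Let $\{a_k\}_{k\in{\bf Z}}$ be a
nonnegative log-concave sequence without internal zeros. If
$a_l^2>c_na_{l-1}a_{l+1}$ for some $l$, then
$\det(a_{l+j-i})_{i,j=1}^n>0$.}

By Hamburger's theorem, $\{s_k\}_{k=0}^\infty$ is the moment sequence of
a positive measure on ${\bf R}$ with infinite support if and only if
$\det(s_{i+j-2})_{i,j=1}^n>0$ for all $n$. According to \cite{kv}, this
holds for a positive sequence if $s_{k-1}s_{k+1}\geq4s_k^2$ for all
$k\geq1$.

{\bf Corollary of Theorem 2.} {\it Let $d_1,d_2,\ldots$ be positive, with
$d_k\geq1$ for even $k$. Every positive sequence satisfying
$s_{k-1}s_{k+1}\geq d_ks_k^2$ $(k\geq1)$ is such a moment sequence if and
only if all initial segments of $(1/d_1,1/d_3,1/d_5,\ldots)$ are chain
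sequences. In particular, one may take $d_k=4$ for odd $k$ and $d_k=1$
for even $k$.}

\section{Proof of Theorem 1.}

Write $J(x)=I+A(x)$, and let $\rho(x)$ be the spectral radius of $A(x)$.

{\bf Lemma 1.} {\it (i) $x$ is a chain sequence if and only if
$\rho(x)\leq1$, and $J(x)$ is positive definite if and only if
$\rho(x)<1$. The function $\rho$ is nondecreasing in each $x_i$, and
$\rho(s^2x)=s\rho(x)$ for $s>0$.\\
(ii) On the set of chain sequences, $\det J(x)$ is nonincreasing in each
$x_i$.\\
(iii) If all $x_i>0$ and $\rho(x)>1$, then $\det J(s^2x)<0$ for some
$s\in(0,1)$.}

{\it Proof of Lemma 1.} Conjugation by ${\rm diag}((-1)^i)$ turns $A(x)$
into $-A(x)$. So (i) follows from the Perron--Frobenius theorem. For
$\rho(x)<1$ we have
$$\det J(x)=\det(I-A(x))=\exp\Bigl(-\sum_{k\geq1}{\rm tr}\,A(x)^k/k\Bigr),$$
which gives (ii) by continuity. In (iii) the eigenvalue $\rho(x)$ is
simple, so it suffices to take $s$ slightly larger than $1/\rho(x)$.
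$\Box$

The idea of the next lemma is to write $M$ as a quotient of two
$M$-matrices. Such quotients are the hidden Minkowski matrices of linear
complementarity theory, and the positivity of their determinants is well
known; see Mangasarian \cite{man} and Pang \cite{pang}.

{\bf Lemma 2.} {\it Let $W\geq0$ have spectral radius less than $1$, and
let $I\leq M\leq I+MW$. Then $\det M>0$ and $|M^{-1}|\leq(I-W)^{-1}$.}

{\it Proof of Lemma 2.} Put $H=(I-W)^{-1}\geq I$ and $P=I+MW-M\geq0$.
Then
$$(I-P)H=M.$$
Let ${\bf 1}$ be the vector of ones. The positive vector $y=H{\bf 1}$
satisfies $y-Py=M{\bf 1}>0$. Hence the spectral radius of $P$ is less
than $1$. It follows that $\det(I-P)>0$ and $V=(I-P)^{-1}\geq0$. Since
also $\det H>0$, we get $\det M>0$.

Further, $H=VM\geq V$, so that $0\leq WV\leq WH=H-I$. Thus
$M^{-1}=V-WV$ is the difference of two matrices lying between $0$ and
$H$. $\Box$

We now prove Theorem 1. After dividing the rows by positive numbers we
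may assume that $a_{i,i}=1$. Put $W=T-I$. The characteristic polynomial
of $W$ depends only on the products $a_{i,i+1}a_{i+1,i}=x_i$. So $W$ has
spectral radius $\rho(x)$, and $\det T=\det J(x)$.

Suppose first that $\rho(x)<1$. With the convention that entries outside
the matrix are zero,
$$(MW)_{i,k}=a_{i,k-1}a_{k-1,k}+a_{i,k+1}a_{k+1,k}.$$
By (\ref{hyp}), the first summand is at least $a_{i,k}$ if $k>i$, and the
second is at least $a_{i,k}$ if $k<i$ (for $|k-i|=1$ this is an
equality). Hence Lemma 2 applies. Since $T=I+W$ is conjugate to $I-W$ by
${\rm diag}((-1)^i)$, we have $(I-W)^{-1}=|T^{-1}|$. This proves (ii).

The leading $k\times k$ submatrices $M_k$ satisfy the same assumptions,
with tridiagonal parts $T_k$. Comparing the $(k,k)$ entries of the
inverses, we find
$$0<\frac{\det M_{k-1}}{\det M_k}\leq\frac{\det T_{k-1}}{\det T_k},
\qquad k=2,\ldots,n.$$
The product of these inequalities gives $\det M\geq\det T$.

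If $\rho(x)=1$, we apply this to the matrix $(s^{|i-j|}a_{i,j})$, which
still satisfies (\ref{hyp}), and let $s\to1-$. Theorem 1 is proved.
$\Box$

For the Corollary of Theorem 1, note that (\ref{hyp}) takes the form
$a_{l\pm(d+1)}a_l\leq a_{l\pm d}a_{l\pm1}$, $d\geq1$. This follows from
log-concavity, and all $x_i$ are equal to $a_{l-1}a_{l+1}/a_l^2<1/c_n$.

\section{Proof of Theorems 2 and 3.}

The ratios $r_{i,j}$ can be given arbitrary positive values, and they
determine $M$ up to multiplication of rows and columns by positive
numbers. In the square case such multiplications bring $M$ to the {\it
normal form}, in which $a_{i,i}=1$ and $a_{i,i+1}=a_{i+1,i}$. Induction
on $j-i$ then gives, for $i\leq j$,
\begin{equation}\label{nf}
a_{i,j}=\prod_{i\leq k<j}r_{k,k}^{-1/2}\prod_{i\leq k<l<j}r_{k,l}^{-1},
\qquad
a_{j,i}=\prod_{i\leq k<j}r_{k,k}^{-1/2}\prod_{i\leq k<l<j}r_{l,k}^{-1}.
\end{equation}

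Let condition (iii) of Theorem 2 hold. By Theorem 1 and Lemma 1, every
$M\in TP_2(C)$ satisfies
$$\det M\geq a_{1,1}\cdots a_{n,n}\det J(x)\geq0.$$
If $M\in STP_2(C)$, then $\rho(1/r_{1,1},\ldots,1/r_{n-1,n-1})<1$, and so
$\det M>0$.

Now take $M$ in normal form with $r_{i,i}=c_{i,i}/s^2$ and $r_{i,j}=R$
for $i\neq j$. By (\ref{nf}), $M\to J(s^2x)$ as $R\to\infty$. The choice
$s=1$ gives the value of the infimum. If (iii) fails, we choose $s<1$ by
Lemma 1(iii), and for large $R$ we obtain $M\in STP_2(C)$ with
$\det M<0$. Theorem 2 is proved. $\Box$

We turn to Theorem 3. Suppose that all the strings are chain sequences.
The case $l=1$ gives $c_{i,j}\geq1$. If $M\in STP_2(C)$, then by Theorem
2 all minors of order at most $k$ with consecutive rows and consecutive
columns are positive. By Fekete's criterion \cite[Chapter 2, \S3]{tp},
this implies $M\in STP_k$. The inclusion $TP_2(C)\subset TP_k$ follows by
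passing to the limit.

If some string is not a chain sequence, the construction above gives
ratios $r_{i,j}>c_{i,j}$ on the corresponding square of $C$ for which the
minor of order $l+1$ is negative. We choose the remaining ratios
$r_{i,j}>c_{i,j}$ arbitrarily. Both inclusions then fail. Theorem 3 is
proved. $\Box$

For the Corollary of Theorem 2, note that the Hankel matrix
$(s_{i+j-2})$ has $r_{i,j}=s_{k-1}s_{k+1}/s_k^2$ with $k=i+j-1$. The
ratios $r_{i,i}$ correspond to odd $k$. If all initial segments are
chain sequences, then each of them has $\rho<1$, because the Perron root
of an irreducible matrix exceeds those of its proper principal
submatrices. For odd $k$ we then also have $d_k>1$, so Theorem 1(ii)
applies. Conversely, give the ratios the values $d_k/s^2$ for odd $k$ and
$\max(d_k,R)$ for even $k$. Then $r_{i,i\pm1}\to\infty$ as $R\to\infty$,
and we conclude by (\ref{nf}) and Lemma 1(iii) as before.

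\section{Proof of Theorem 4.}

For $\xi=(\xi_{k,l})_{1\leq k\leq l<n}$ with $0\leq\xi_{k,l}\leq1$, let
$M(\xi)$ be the symmetric matrix with entries
$$K_{i,j}\prod_{i\leq k\leq l<j}\xi_{k,l},\qquad i\leq j.$$
At a vertex of this cube, $M(\xi)=B\circ K$ for a pattern $B$. Every
pattern occurs: take $\xi_{k,l}=b_{k,l+1}$.

Suppose that all $B\circ K$ are positive semidefinite. The map
$\xi\mapsto M(\xi)$ is affine in each variable. Hence $M(\xi)$ is a
convex combination of the matrices $B\circ K$. If all $\xi_{k,k}<1$, the
identity matrix enters it with weight at least $\prod(1-\xi_{k,k})>0$,
so $M(\xi)$ is positive definite.

Let $M$ be in normal form, with $r_{i,i}>c_{i,i}$ and
$r_{i,j}\geq c_{i,j}$. Put
$$\xi_{k,k}=\xi'_{k,k}=(c_{k,k}/r_{k,k})^{1/2},\qquad
\xi_{k,l}=c_{k,l}/r_{k,l},\qquad \xi'_{k,l}=c_{k,l}/r_{l,k}\quad(k<l).$$
By (\ref{nf}), $M+M^T=M(\xi)+M(\xi')$, and this matrix is positive
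definite. So the real eigenvalues of $M$ are positive, and $\det M>0$.

Conversely, suppose that some $B\circ K$ has a negative eigenvalue. On
the open cube the least eigenvalue of $M(\xi)$ then takes both signs. It
therefore vanishes somewhere, and we get a singular matrix in
$STP_2(C)$. Theorem 4 is proved. $\Box$

\section{Proof of Theorem 5.}

Put $N=n-1$. By (\ref{K}), $K_{i,j}=c^{-d/2}\gamma^{-d(d-1)/2}$, where
$d=|i-j|$. In Theorem 4, the tridiagonal pattern gives $c\geq c_n$. The
pattern of all ones gives $K_{1,n}\leq1$, that is,
$c\gamma^{n-2}\geq1$. So (\ref{reg}) is necessary.

For the converse we may take $\gamma=c^{-1/(N-1)}$, the least value
allowed. Then $K_{i,j}=\kappa(|i-j|)$, where
\begin{equation}\label{kap}
\kappa(d)=\exp\left(-\frac{\lambda}{2}\Bigl(d-\frac{d^2}{N}\Bigr)\right),
\qquad\lambda=\frac{N}{N-1}\log c.
\end{equation}
We must show that every $B\circ K$ is positive semidefinite. We use
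freely Schur's theorem that entrywise products of positive semidefinite
matrices are positive semidefinite.

Let $B'$ be obtained from $B$ by setting all $b_{k,k+1}=b_{k+1,k}=1$.
Then $B\circ K$ is a direct sum of principal submatrices of $B'\circ K$.
So we assume from now on that all $b_{k,k+1}=1$.

The maximal intervals $[p,q]$ with $b_{p,q}=1$ will be called the {\it
blocks} of $B$. Order them as $[p_1,q_1],\ldots,[p_\ell,q_\ell]$, so that
both $p_s$ and $q_s$ increase strictly. The $\ell-1$ nonempty intervals
$[p_{s+1},q_s]$ are the {\it separators}. For $i<j$ we have $b_{i,j}=0$
exactly when some separator lies strictly between $i$ and $j$.

For $\tau_k\geq0$ let $G(\tau)$ be the symmetric matrix with entries
$\tau_i\cdots\tau_{j-1}$, $i\leq j$. If all $\tau_k\leq1$, it is positive
semidefinite, being the covariance matrix of a Gaussian Markov chain.

{\bf Lemma 3.} {\it Assign a number $\sigma_S\in(0,1)$ to each separator
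$S$. Put $u_k=\sigma_S$ if a separator $S$ begins at $k+1$, and $u_k=1$
otherwise. Put $v_k=1-\sigma_S$ if a separator $S$ ends at $k$, and
$v_k=1$ otherwise. If $\tau_k^2\leq u_kv_k$ for all $k$, then
$B\circ G(\tau)$ is positive semidefinite.}

{\it Proof of Lemma 3.} For a separator $S$, attach the vector $(1,0)$ to
the indices on the left of $S$, the vector
$(\sqrt{\sigma_S},\sqrt{1-\sigma_S})$ to the indices in $S$, and the
vector $(0,1)$ to those on the right. The entrywise product of the
resulting Gram matrices is $B\circ G(\tau^0)$, where
$\tau^0_k=\sqrt{u_kv_k}$. It remains to multiply entrywise by
$G(\tau/\tau^0)$. $\Box$

The next lemma is an instance of Schoenberg's construction \cite{sch}.

{\bf Lemma 4.} {\it Let $\kappa$ be given by (\ref{kap}) with any
$\lambda>0$. Let $g_p,\ldots,g_{q-1}\in[0,\lambda)$ satisfy
$\sum_k\lambda/(\lambda-g_k)\leq N$. Then the symmetric matrix with
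entries
$$\kappa(j-i)\exp\Bigl(\frac12\sum_{i\leq k<j}g_k\Bigr),
\qquad p\leq i\leq j\leq q,$$
is positive semidefinite. In particular, so is $K$.}

{\it Proof of Lemma 4.} By the Cauchy--Schwarz inequality, the matrix
${\rm diag}(\lambda-g_k)-\frac{\lambda}{N}{\bf 1}{\bf 1}^T$ is positive
semidefinite. Let $(\zeta_k)$ be a centered Gaussian vector with this
covariance. The matrix of the lemma is the Gram matrix of the random
variables $\exp(\sqrt{-1}\sum_{p\leq k<j}\zeta_k)$, $p\leq j\leq q$.
$\Box$

{\it Proof of (ii) and (iii).} Take all $\sigma_S=1/2$. Then
$u_kv_k=2^{-h_k}$ with $h_k\in\{0,1,2\}$. By Lemma 3, the matrix
$R=B\circ G(\tau)$ with $\tau_k=2^{-h_k/2}$ is positive semidefinite. We
have $B\circ K=R\circ L$, where $L$ is the entrywise quotient of $K$ by
$G(\tau)$.

Fix a block $[p,q]$. A separator $[i,j]$ contributes $1$ to $h_{i-1}$ and
$1$ to $h_j$, and the block cannot contain both $i-1$ and $j+1$. Hence
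$\sum_{p\leq k<q}h_k\leq\ell-1$. The other blocks have distinct left ends
before $p$ or distinct right ends after $q$, so
$\ell-1\leq(p-1)+(n-q)$. Therefore
$$\sum_{p\leq k<q}(1+h_k)\leq N.$$
In case (ii) we have $\lambda\geq3\log2$, and so
\begin{equation}\label{hk}
\frac{\lambda}{\lambda-h_k\log2}\leq1+h_k.
\end{equation}
By Lemma 4, the restriction of $L$ to each block is positive
semidefinite.

In the Cholesky decomposition of $R$, each step subtracts a rank one
matrix supported on a block and creates no nonzero entry outside the
pattern. So $R$ is a sum of positive semidefinite matrices, each
supported on a block (a standard fact, see \cite{ahmr}). Schur's theorem,
applied to each summand, shows that $R\circ L$ is positive semidefinite.

In case (iii) we have $\lambda\geq2\log2$, since $c_3^2=4$ and
$c_4^{3/2}>4$. If $\ell\leq2$, then all $h_k\leq1$, so (\ref{hk}) still
holds and the same proof works. The only other pattern is the tridiagonal
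one, for which $c\geq c_n$ suffices. $\Box$

{\it Proof of (i).} For $c>c_n$, the matrix $K$ is the entrywise product
of the matrices (\ref{kap}) for $c_n$ and for $c/c_n$. By Lemma 4 it is
enough to treat $c=c_n$. Let $n\geq4$ and put
$$t=c_n^{-1/2},\qquad y_i=\sin\frac{i\pi}{n+1},\qquad
\delta_i=\frac{ty_{i-1}}{y_i}=1-\frac{ty_{i+1}}{y_i}.$$
Then $1/4<t^2<1/2$, and $t\to1/2$ as $n\to\infty$. Also
$y_{i\pm1}\leq2y_i$ for $1\leq i\leq n$, and
$$0=\delta_1<\cdots<\delta_n=1,\qquad(1-\delta_k)\delta_{k+1}=t^2,\qquad
\delta_i\leq\frac12\quad\mbox{for }i\leq\frac{n+1}{2}.$$
Let $F$ be the union of the blocks with at least three elements. For
$x\in{\bf R}^n$ put
$$\|x\|_F^2=\sum_{i\in F}x_i^2,\qquad
Q(x)=\sum_{i,j}b_{i,j}t^{|i-j|}x_ix_j.$$

{\bf Lemma 5.} {\it $Q(x)\geq\frac1{80}\|x\|_F^2$.}

{\it Proof of Lemma 5.} Put $x_i=y_iz_i$ and
$m_{i,j}=b_{i,j}t^{|i-j|}y_iy_j$. Set $b_{i,j}=m_{i,j}=0$ if an index is
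$0$ or $n+1$. Summation by parts gives
\begin{equation}\label{sos}
Q(x)=\sum_{i\leq j}w_{i,j}(z_i+\cdots+z_j)^2,
\end{equation}
where $w_{i,j}=m_{i,j}-m_{i-1,j}-m_{i,j+1}+m_{i-1,j+1}$. If $b_{i,j}=0$,
then $w_{i,j}=0$. Otherwise
$$\frac{w_{i,j}}{m_{i,j}}=1-b_{i-1,j}\delta_i-b_{i,j+1}(1-\delta_j)
+b_{i-1,j+1}\delta_i(1-\delta_j)\geq\delta_j-\delta_i\geq0.$$

If $b_{i-1,i+1}=1$, then
$$w_{i,i}=t^2y_{i-1}y_{i+1}\geq\frac1{16}\max(y_{i-1},y_i,y_{i+1})^2,$$
and so $x_i^2\leq16w_{i,i}z_i^2$. For any other $i\in F$ we have
$b_{i,i+2}=1$ or $b_{i-2,i}=1$. In the first case
$w_{i,i+1}=t^2y_i^2\geq y_i^2/4$, whence
$$x_i^2\leq2y_i^2(z_i+z_{i+1})^2+2y_i^2z_{i+1}^2
\leq8w_{i,i+1}(z_i+z_{i+1})^2+32w_{i+1,i+1}z_{i+1}^2.$$
The second case is symmetric. When we sum over $i\in F$, each term of
(\ref{sos}) receives a coefficient of at most $16+32+32=80$. $\Box$

{\bf Lemma 6.} {\it Let $x$ be supported on $[1,h]$, and suppose that
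$p=\min\{i:b_{i,h}=1\}\leq n/2$. Put
$U=\sum_{p\leq i,j\leq h}t^{|i-j|}x_ix_j$. If $p=1$, then $Q(x)=U$. If
$p>1$, then $Q(x)\geq\beta U$, where $\beta=1-\frac1{2(1-t^2)}$.}

{\it Proof of Lemma 6.} The case $p=1$ is clear. Let $p>1$, and restrict
$B$ to $[1,h]$. Its last block is $[p,h]$. In the matrix of the form
$Q-\beta U$, multiply the rows and columns $p,\ldots,h$ by
$(1-\beta)^{-1/2}$. We obtain $B\circ G(\tau)$, where
$\tau_{p-1}^2=2t^2(1-t^2)$ and all other $\tau_k=t$.

Every separator $S=[i,j]$ has $2\leq i\leq p$, and the last one begins at
$p$. Put $\sigma_S=\delta_i$ if $j<p$, and $\sigma_S=1-t^2$ if $j\geq p$.
In both cases $\sigma_S\geq\delta_i$. Therefore
$$\begin{array}{ll}
u_kv_k\geq\delta_{k+1}(1-\delta_k)=t^2&(k<p-1),\\[2pt]
u_kv_k\geq(1-t^2)(1-\delta_{p-1})=(1-t^2)t^2/\delta_p\geq2t^2(1-t^2)
&(k=p-1),\\[2pt]
u_kv_k=v_k\geq t^2&(k\geq p).
\end{array}$$
Now Lemma 3 applies. $\Box$

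Below, $o(1)$ denotes quantities tending to $0$ as $n\to\infty$,
uniformly in $B$ and $x$. We have $\kappa(d)=t^{d(N-d)/(N-1)}$. Hence
$\kappa(d)=\kappa(N-d)\leq t^{\min(d,N-d)/2}$, and
$\kappa(d)\to2^{-d}$ for fixed $d$. By dominated convergence,
$$\sum_{d=0}^N|\kappa(d)-t^d-t^{N-d}|=o(1).$$
The entry $b_{i,j}(\kappa(|i-j|)-t^{|i-j|})$ vanishes for $|i-j|\leq1$,
so it vanishes unless $i,j\in F$. For $i<j$ we have
$N-(j-i)=(i-1)+(n-j)$, which is at least $n/4-1$ unless $i<n/4$ and
$j>3n/4$. Bounding the norm of the error by its row sums, we get
\begin{equation}\label{app}
x^T(B\circ K)x=Q(x)+2E(x)+o(1)\|x\|_F^2,
\end{equation}
where
$$E(x)=\sum_{i<n/4,\ j>3n/4}b_{i,j}t^{(i-1)+(n-j)}x_ix_j.$$

If all $b_{i,j}$ in this sum vanish, Lemma 5 finishes the proof. If
$b_{1,n}=1$, we use Lemma 4. So assume that $b_{1,n}=0$ and that one
block contains all integers of $[n/4,3n/4]$.

Fix $x$. For integers $h\in[n/3,2n/3]$ put
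$$\chi_h=\sum_{i\leq h<j}b_{i,j}t^{j-i}|x_ix_j|.$$
The nonzero terms involve only indices in $F$, and
$\sum_h\chi_h\leq\|x\|_F^2\sum_{d\geq1}dt^d$. We can therefore choose $h$
with $\chi_h=o(1)\|x\|_F^2$. Write $x=x'+x''$, where $x'$ is supported on
$[1,h]$ and $x''$ on $[h+1,n]$. Then
\begin{equation}\label{split}
Q(x)=Q(x')+Q(x'')+o(1)\|x\|_F^2.
\end{equation}

Put $p=\min\{i:b_{i,h}=1\}<n/4$ and $q=\max\{j:b_{h+1,j}=1\}>3n/4$. Up to
an error $o(1)\|x\|_F^2$, we may replace $E(x)$ by the sum $E^*$ of the
same terms over $p\leq i\leq h<j\leq q$. For $0\leq\mu\leq h-p$ and
$0\leq\nu<q-h$ define
$$\phi_\mu=\sum_{i=p+\mu}^ht^{i-p}x_i,\qquad
\psi_\nu=\sum_{j=h+1}^{q-\nu}t^{q-j}x_j,\qquad
e_{\mu,\nu}=b_{p+\mu,q-\nu}.$$
Set $e_{\mu,\nu}=0$ if an index is $-1$, and let
$$\varepsilon_{\mu,\nu}=e_{\mu,\nu}-e_{\mu-1,\nu}-e_{\mu,\nu-1}
+e_{\mu-1,\nu-1}.$$
Then
$$E^*=t^{(p-1)+(n-q)}\sum_{\mu,\nu}\varepsilon_{\mu,\nu}\phi_\mu\psi_\nu.$$
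Put $\omega_0=1$ and $\omega_\mu=t^{2\mu}/(1-t^2)$ for $\mu\geq1$.
Completing squares, we obtain
$$U':=\sum_{p\leq i,j\leq h}t^{|i-j|}x_ix_j
=\sum_\mu\frac{\phi_\mu^2}{\omega_\mu},\qquad
U'':=\sum_{h<i,j\leq q}t^{|i-j|}x_ix_j
=\sum_\nu\frac{\psi_\nu^2}{\omega_\nu}.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
(E^*)^2\leq\Omega\cdot t^{2(p-1)}U'\cdot t^{2(n-q)}U'',\qquad
\Omega=\sum_{\mu,\nu}\varepsilon_{\mu,\nu}^2\omega_\mu\omega_\nu.
\end{equation}

The $0$--$1$ array $e$ is nondecreasing in both indices, so
$|\varepsilon_{\mu,\nu}|\leq1$. If $e_{0,0}=1$, then $\varepsilon_{0,0}$
is the only nonzero entry of $\varepsilon$, and $\Omega=1$. If
$e_{0,0}=0$, then $\varepsilon_{0,0}=0$, and the row $\mu=0$ and the
column $\nu=0$ each contain at most one nonzero entry of $\varepsilon$.
In this case
$$\Omega\leq2\omega_1+\Bigl(\sum_{\mu\geq1}\omega_\mu\Bigr)^2
=\frac23+\frac{16}{81}+o(1)=\frac{70}{81}+o(1).$$

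In Lemma 6 we have $\beta\to1/3$. Hence $t^{2(p-1)}U'=Q(x')$ if $p=1$,
and $t^{2(p-1)}U'\leq(3/4+o(1))Q(x')$ if $p>1$. By reflection, the same
holds for $t^{2(n-q)}U''$ and $Q(x'')$, according as $q=n$ or $q<n$. If
$p=1$ and $q=n$, then $e_{0,0}=b_{1,n}=0$. Since $3/4<70/81$, in every
case (\ref{cs}) gives
$$(E^*)^2\leq\Bigl(\frac{70}{81}+o(1)\Bigr)Q(x')Q(x'').$$
For large $n$ it follows that $2|E^*|\leq0.95\,(Q(x')+Q(x''))$. Combining
this with (\ref{app}), (\ref{split}) and Lemma 5, we arrive at
$$x^T(B\circ K)x\geq0.05\,Q(x)-o(1)\|x\|_F^2
\geq\Bigl(\frac1{1600}-o(1)\Bigr)\|x\|_F^2\geq0$$
for all sufficiently large $n$. Theorem 5 is proved. $\Box$

{\bf Remark.} Theorems 1--4 hold in every dimension. We expect that
(\ref{reg}) is sufficient for every $n\geq3$, but we have not proved this
when $5\leq n<n_0$, $c<8^{(n-2)/(n-1)}$ and $\gamma<1$. For each such
$n$, Theorem 4 and the first step of the proof of (i) reduce the question
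to a finite computation at $c=c_n$.

\end{document}
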